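# Effects of Field Tilt in Surface Superconductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ginzburg–Landau energy of the superconducting sheath of a three-dimensional sample, between the second and third critical fields, when the applied field forms a small angle $\nu$ with the surface. For $\nu=0$ the energy per unit area is given by a one-dimensional model. For $\nu>0$ it was known only as an implicit limit. We prove that the tilt raises it by $\frac12\rho\,\nu|\log\nu|+O(\nu)$, with an explicit stiffness $\rho$, and that minimizers contain the surface vortices predicted by Kulik. We also show that, uniformly up to the third critical field, the sheath has the energy of an anisotropic planar superconductor placed in the normal component of the field. As a consequence, the leading energy coefficient of a generic sample vanishes cubically at the third critical field.

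**Contents.** 1. Introduction. 2. Main Results. 3. Surface Effective Problem. 4. Proof of the Energy Lower Bound. 5. Other Proofs. A. One-dimensional Effective Energies. B. Technical Estimates.

## 1. Introduction

A type-II superconductor in a growing magnetic field crosses three thresholds. Vortices enter at $H_{c1}$, the bulk turns normal at $H_{c2}$, and a superconducting sheath survives along the surface up to $H_{c3}$ [SJdG]. In a wire aligned with the field, the field is everywhere tangent to the surface and the problem is two-dimensional. In a bounded three-dimensional sample, the field is in general tilted with respect to the surface. Kulik [Ku] argued that a tilt fills the sheath with vortices, as if the sheath were a thin film in a perpendicular field.

In Ginzburg–Landau (GL) theory, the free energy of a smooth, bounded and simply connected sample $\Omega\subset\mathbb R^3$ is

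$$\int_\Omega\Big\{|(\nabla-i\kappa H\mathbf A)\psi|^2-\kappa^2|\psi|^2+\tfrac{\kappa^2}2|\psi|^4\Big\}+\kappa^2H^2\int_{\mathbb R^3}|\operatorname{curl}\mathbf A-\mathbf B|^2 .$$

Here $\psi$ is the order parameter, $\kappa\gg1$ is the GL parameter, and the applied field has intensity $H$ and direction $\mathbf B$. With $\lambda=\kappa/H$, the surface regime is $\Theta_0<\lambda<1$, where $\Theta_0\simeq0.59$ is the de Gennes constant. For fixed $\lambda$ in this range, Fournais, Kachmar and Persson [FKP] proved that the ground state energy is

$$\sqrt{\kappa H}\int_{\partial\Omega}E(\lambda,\nu(\mathbf r))\,dS+o(\kappa),\tag{1.1}$$

where $\nu(\mathbf r)\in[0,\pi/2]$ is the angle between $\mathbf B$ and the tangent plane. This paper is about the function $E$.

### 1.1. Setting: tilted fields

We use coordinates $(s,y,t)$ on the half-space $t>0$, with the $y$ axis along the tangential part of the field. Let

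$$\mathcal G[\psi]=\int\Big\{|(\nabla-i\mathbf A)\psi|^2-\lambda|\psi|^2+\tfrac\lambda2|\psi|^4\Big\},\qquad \mathbf A=(t\cos\nu-y\sin\nu,\,0,\,0).$$

The surface energy in (1.1) is

$$E(\lambda,\nu)=\lim_{L\to\infty}L^{-2}\inf\big\{\mathcal G[\psi]:\psi\in C_c^\infty\big((0,L)^2\times[0,\infty)\big)\big\}.\tag{1.2}$$

The problem is to compute $E(\lambda,\nu)$ for $\nu>0$ and to describe the states that realize it.

### 1.2. Heuristics

For $\nu=0$ the optimal state is $f(t)e^{-i\alpha s}$, where $(f,\alpha)$ realizes

$$E^{\rm 1D}=\min_{f,\alpha}\int_0^\infty\Big\{f'^2+(t+\alpha)^2f^2-\lambda f^2+\tfrac\lambda2f^4\Big\}dt .$$

We fix a minimizing pair with $f>0$, and set

$$\Lambda=2|E^{\rm 1D}|=\lambda\int_0^\infty f^4,\qquad F(t)=2\int_0^t(\tau+\alpha)f^2(\tau)\,d\tau .$$

A slow phase modulation $e^{i(k_ss+k_yy)}$ costs $\rho_sk_s^2+\rho_yk_y^2$ per unit area. The profile reacts to $k_s$ by becoming $f(1+k_s\eta)$, so the two stiffnesses differ:

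$$\rho_y=\int_0^\infty f^2,\qquad \rho_s=\min_\eta\int_0^\infty\big\{f^2+2F\eta'+f^2\eta'^2+2\lambda f^4\eta^2\big\}.\tag{1.3}$$

The sheath should therefore behave as a planar superconductor, whose stiffness and upper critical field are

$$\rho=\sqrt{\rho_s\rho_y},\qquad \omega_\star=\Lambda/\rho .$$

The normal field, measured against the tangential one and then against $\omega_\star$, is

$$\omega=\tan\nu,\qquad\varepsilon=\omega/\omega_\star .$$

It forces $\omega/2\pi$ vortices per unit area. For $\varepsilon\ll1$, each of them should cost $\pi\rho|\log\varepsilon|$.

### 1.3. Summary

We prove that this picture is correct at small angles, in the whole surface regime.

The starting point is an idea of Correggi and Giacomelli [CG, §3.1]. To isolate the energy of a corner, they factor out the one-dimensional state and add a boundary term built from $F/f^2$. The modified energy then has an optimal lower bound with free lateral boundary conditions. This builds on the splitting of [LM] and on the cost function $f^2+F$ of [CR].

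Applied at every point of the surface, the same modification turns the excess energy into a nonnegative density (§3.1). Positivity alone does not give the sharp stiffness. We recover it by calibrating this density with a slowly varying vector field (§3.3), which is then chosen from the winding numbers of the state (§4). The remaining proofs are in §5.

We do not treat angles of order one, and we do not prove that the vortices form a lattice.

### 1.4. Notation

We fix $\lambda_1<1$, assume $\Theta_0<\lambda\le\lambda_1$, and write $\delta=\lambda-\Theta_0$. Unless stated otherwise, the constants $c,C>0$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $\lambda_1$. By Appendix A,

$$\rho_s\asymp\rho_y\asymp\omega_\star\asymp\delta,\qquad\Lambda\asymp\delta^2 .$$

The minimizer in (1.3) is denoted by $\eta$. The positive normalized ground state of the de Gennes problem is $\varphi_0$. Brackets $\langle\cdot\rangle$ denote averages over a period cell.

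## 2. Main Results

### 2.1. State of the art

In two dimensions, Correggi and Rougerie [CR] proved that the surface energy is $E^{\rm 1D}$. The corrections due to corners were identified in [CG].

In three dimensions, the linear problem is well understood [LP, HM, FH]. The bottom $\Theta(\nu)$ of the spectrum of the Neumann operator $-(\nabla-i\mathbf A)^2$ is increasing in $\nu$, and

$$\Theta(\nu)=\Theta_0+\sqrt{\mathfrak d}\,\nu+O(\nu^2),\tag{2.1}$$

where $\mathfrak d>0$ is half the second derivative of the de Gennes band function at its minimum. In particular $\Theta(\nu)\ge\Theta_0+c\nu$. By definition, $E(\lambda,\nu)=0$ when $\lambda\le\Theta(\nu)$.

The nonlinear problem was studied by Pan [Pa], and (1.1) was proved in [FKP]. The closest work to ours is by Fournais, Miqueu and Pan [FMP]. They showed that $E$ is monotone in $\nu$ and that $E(\lambda,0)=E^{\rm 1D}$. They also showed that periodic states reproduce $E$, and suggested on this basis that minimizers carry a vortex lattice. To our knowledge, even the order of magnitude of $E(\lambda,\nu)-E(\lambda,0)$ was not known.

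We shall compare $E$ with the bulk energy of a planar superconductor,

$$g(\varepsilon)=\lim_{L\to\infty}L^{-2}\inf_{U\in H_0^1((0,L)^2)}\int\Big\{|(\nabla-ia)U|^2-|U|^2+\tfrac12|U|^4\Big\},\qquad\operatorname{curl}a=\varepsilon .$$

By [SS1, FK], $g$ is continuous and concave, $g(0)=-\frac12$, $g<0$ on $[0,1)$, and $g=0$ on $[1,\infty)$.

### 2.2. Surface energy asymptotics

**Theorem 2.1 (Energy asymptotics).** *There is $\nu_0>0$, depending only on $\lambda_1$, such that for $0<\nu\le\nu_0$ and $\varepsilon\le1$,*

$$\boxed{E(\lambda,\nu)=E^{\rm 1D}+\tfrac12\rho\,\omega\log\frac{\omega_\star}{\omega}+O(\rho\,\omega).}\tag{2.2}$$

*In particular, for each fixed $\lambda\in(\Theta_0,1)$,*

$$E(\lambda,\nu)=E^{\rm 1D}+\tfrac12\rho\,\nu|\log\nu|+O(\nu)\qquad\text{as }\nu\to0 .$$

**Remark 2.1 (Cusp).** The slope of $E$ at $\nu=0$ is infinite, although that of the linear threshold (2.1) is finite.

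Close to $H_{c3}$ the field $\omega_\star$ is itself small, and a small tilt can make the vortex cores overlap. The next result covers this case too.

**Theorem 2.2 (Effective planar superconductor).** *Let $\varepsilon_1>0$. For $\varepsilon\le\varepsilon_1$ and $\nu>0$ small, with constants depending on $\lambda_1$ and $\varepsilon_1$,*

$$E(\lambda,\nu)=\Lambda\big(g(\varepsilon)+O(\delta^{1/4})\big).\tag{2.3}$$

*Moreover, as $\nu\to0$, uniformly in $\lambda\in(\Theta_0,\lambda_1]$,*

$$\boxed{E(\lambda,\nu)-E^{\rm 1D}=(1+o(1))\,\Lambda\big(g(\varepsilon)+\tfrac12\big).}\tag{2.4}$$

**Corollary 2.1 (Energy close to $H_{c3}$).** *Let $\mathbf n$ be the unit normal of $\partial\Omega$. Assume that the tangential gradient of $\mathbf B\cdot\mathbf n$ does not vanish on $\Gamma=\{\mathbf B\cdot\mathbf n=0\}$. Then, as $\delta\to0$,*

$$\int_{\partial\Omega}E(\lambda,\nu(\mathbf r))\,dS=\big(1+o(1)\big)\,\frac{2\,\delta^3}{\Theta_0\sqrt{\mathfrak d}\,\|\varphi_0\|_4^4}\int_0^1g(\varepsilon)\,d\varepsilon\int_\Gamma\frac{dl}{|\nabla(\mathbf B\cdot\mathbf n)|}.$$

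**Remark 2.2 (Wires and bounded samples).** The corollary concerns the coefficient in (1.1), so $\kappa\to\infty$ is taken first. For a wire the corresponding coefficient is of order $\delta^2$. The extra factor $\delta$ is the width of the band around $\Gamma$ in which the sheath survives.

### 2.3. Surface vortices

From now on we normalize the tangential field to one:

$$\mathbf A=(t-\omega y,\,0,\,0).\tag{2.5}$$

This only rescales lengths and replaces $\lambda$ by $\lambda/\cos\nu$; see Lemma B.1.

Let $L_n=n\sqrt{2\pi/\omega}$. We denote by $\mathscr D_n$ the set of states such that, for some unimodular constants $c_1,c_2$,

$$\psi(s+L_n,y,t)=c_1\psi(s,y,t),\qquad\psi(s,y+L_n,t)=c_2e^{-i\omega L_ns}\psi(s,y,t),$$

and such that $|\psi|^2+|\psi|^4+|(\nabla-i\mathbf A)\psi|^2$ is integrable over a period cell. For such states, $\mathcal G$ is integrated over one cell.

On the surface we use the coordinates

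$$x_1=s\sqrt{\Lambda/\rho_s},\qquad x_2=y\sqrt{\Lambda/\rho_y}.$$

In these coordinates the cell is a rectangular torus $\mathbb T$ and the normal field is $\varepsilon$. The torus is threaded by $N=n^2=\varepsilon|\mathbb T|/2\pi$ flux quanta. All discs below refer to the coordinates $x$.

**Theorem 2.3 (Vortices).** *Fix $\lambda\in(\Theta_0,1)$. Let $\psi$ minimize $\mathcal G$ in $\mathscr D_n$, and let $\psi_0=\psi|_{t=0}$. For small $\varepsilon$, the following holds with constants independent of $\varepsilon$ and $n$.*

1. *There is a union $Z\subset\mathbb T$ of at most $CN$ unit discs, outside which $|\psi_0|\ge\frac34f(0)$.*
2. *For every $\tau>0$ there are $r_\tau,\varepsilon_\tau>0$ with the following property. If $\varepsilon<\varepsilon_\tau$, there are at least $(1-\tau)N$ disjoint discs of radius at most $r_\tau$, whose boundaries avoid $Z$, and around each of which $\psi_0$ has winding number one.*
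3. *For $r\ge1$, let $\mathbb T_r$ be the set of centers $x$ for which $\partial B(x,r)$ avoids $Z$. Let $d_r(x)$ be the winding number of $\psi_0$ on this circle. Then*

$$|\mathbb T\setminus\mathbb T_r|\le C\varepsilon r|\mathbb T|,\qquad\frac1{|\mathbb T|}\int_{\mathbb T_r}\Big|d_r-\frac{\varepsilon r^2}2\Big|^2\le C\varepsilon r^2|\log\varepsilon| .$$

**Remark 2.3 (Distribution of vortices).** Topology alone only forces the total degree to be $N$. The theorem says that an arbitrarily large fraction of the flux quanta is carried by separate unit vortices of bounded size. By item 3, the vorticity is uniformly distributed on scales $\sqrt{|\log\varepsilon|/\varepsilon}\ll r\ll1/\varepsilon$.

The arrangement of the vortices should be decided at the next order, as it is in the bulk [SS2]. We leave this as a conjecture.

**Conjecture 1 (Next order).** *For fixed $\lambda$, the remainder in (2.2) divided by $\omega$ converges as $\nu\to0$. The limit is the sum of a core energy and a multiple of the minimal Coulomb renormalized energy of [SS2].*

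## 3. Surface Effective Problem

Let $\mathfrak e(\lambda,\omega)$ be the limit (1.2) for the potential (2.5). By Lemma B.1, it is the infimum of $\mathcal G[\psi]/L_n^2$ over all $n$ and all $\psi\in\mathscr D_n$.

We call $\psi$ *regular* if it is smooth and all its covariant derivatives are bounded. Regular states vanishing for large $t$ are dense in $\mathscr D_n$, and minimizers are regular.

### 3.1. Energy splitting

We introduce

$$G=\frac F{f^2},\qquad\sigma=\sqrt{\frac\Lambda{\rho_s}},\qquad w_1=\frac{f^2}{\rho_s},\qquad w_2=\frac{f^2}{\rho_y},\qquad w_4=\frac{\lambda f^4}\Lambda,$$

$$p=w_1(1-G^2),\qquad\tilde w=w_1(1+G\eta').$$

Integrals involving these weights are over $t\in(0,\infty)$. Appendix A provides the bounds

$$\begin{gathered}-1<G\le0,\qquad\sigma\asymp\sqrt\delta,\qquad|\eta'|\le C,\qquad|\eta|\le C(1+t),\\ w_1\asymp w_2\le Ce^{-t^2/2},\qquad(1+t)w_4\le Cw_2,\qquad p\ge c\,w_2(1+t)^{-2},\end{gathered}\tag{3.1}$$

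the identities

$$\begin{gathered}\int w_2=\int w_4=\int\tilde w=1,\qquad\int w_4\eta=0,\qquad\tilde wG+p\eta'=2\sigma^2\int_0^tw_4\eta,\\ \int\big\{w_1(1+G\eta')^2+p\,\eta'^2+2\sigma^2w_4\eta^2\big\}=1,\end{gathered}\tag{3.2}$$

and the Hardy inequality

$$\int w_2|z-z(0)|^2\le C\int p\,|z'|^2 .\tag{3.3}$$

For $\psi\in\mathscr D_n$ we write $\psi=f(t)e^{-i\alpha s}u(x,t)$, and set

$$D_1=\partial_1+i\varepsilon x_2,\qquad D_2=\partial_2,\qquad D=(D_1,D_2),\qquad\mathsf Du=D_1u+i\sigma^{-1}G\,\partial_tu .$$

The excess energy density is

$$e(x)=\int_0^\infty\Big\{w_1|\mathsf Du|^2+w_2|D_2u|^2+\sigma^{-2}p\,|\partial_tu|^2+\tfrac12w_4(1-|u|^2)^2\Big\}dt\ \ge0 .\tag{3.4}$$

**Lemma 3.1 (Splitting).** *If $u$ is smooth, and $u$ and its derivatives grow at most polynomially in $t$, then*

$$L_n^{-2}\mathcal G[\psi]=E^{\rm 1D}+\Lambda\langle e\rangle .\tag{3.5}$$

*For every $\psi\in\mathscr D_n$, the left side is at least the right side.*

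*Proof.* Put $D_s=\partial_s+i\omega y$. Integrating by parts in $t$ and using the equation (A.1) for $f$, we find that $\mathcal G[\psi]-L_n^2E^{\rm 1D}$ equals

$$\int\Big\{f^2\big(|D_su|^2+|\partial_yu|^2+|\partial_tu|^2\big)-F'\operatorname{Im}(\bar uD_su)+\tfrac\lambda2f^4(1-|u|^2)^2\Big\}.$$

Since $F(0)=F(\infty)=0$, we can integrate the current term by parts, using

$$\partial_t\operatorname{Im}(\bar uD_su)=2\operatorname{Im}(\overline{\partial_tu}\,D_su)+\partial_s\operatorname{Im}(\bar u\,\partial_tu).$$

The last term is the one that produces the boundary term of [CG]. On the torus it integrates to zero. Next,

$$f^2|D_su|^2+2F\operatorname{Im}(\overline{\partial_tu}\,D_su)=f^2|D_su+iG\partial_tu|^2-f^2G^2|\partial_tu|^2 .$$

Passing to the coordinates $x$ gives (3.5). The last claim follows by density and Fatou's lemma. ∎

### 3.2. Averaged order parameters

Let $\psi$ be regular. The two directions on the surface call for two different averages,

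$$v=\int w_2u\,dt,\qquad\tilde v=\int\tilde wu\,dt .$$

**Lemma 3.2 (Averages).** *At every $x$ with $e(x)<\infty$,*

$$\Big(\int w_2|u-v|^2\Big)^{1/2}+|u(x,0)-v|+|\tilde v-v|\le C\sigma\sqrt e,\tag{3.6}$$

$$\big||v|-1\big|+|Dv|+|D\tilde v|\le C\sqrt e,\tag{3.7}$$

$$D_1\tilde v=\int\tilde w\,\mathsf Du+\frac i\sigma\int p\,\eta'\,\partial_tu+2i\sigma\int w_4\eta\,u .\tag{3.8}$$

*Proof.* The bound (3.6) follows from (3.3), because $|\tilde w|\le Cw_2$ and both weights have integral one. It gives

$$\big||v|-1\big|\le\Big(\int w_4(1-|u|)^2\Big)^{1/2}+\Big(\int w_4|u-v|^2\Big)^{1/2}\le C\sqrt e .$$

For the derivatives, write $D_1u=\mathsf Du-i\sigma^{-1}G\partial_tu$ and apply the Cauchy–Schwarz inequality, noting that $\int w_2^2/p\le C$.

Finally, $D_1\tilde v=\int\tilde w\,\mathsf Du-i\sigma^{-1}\int\tilde wG\,\partial_tu$. Inserting the expression for $\tilde wG$ from (3.2) and integrating by parts gives (3.8). ∎

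By the lemma, we can fix $e_0>0$ such that

$$e(x)<e_0\quad\Longrightarrow\quad\big||v|-1\big|+|u(x,0)-v|\le\tfrac18 .\tag{3.9}$$

We define the bad set and its energy by

$$\mathcal B=\{x\in\mathbb T:e(x)\ge e_0\},\qquad\mathcal L=\int_{\mathcal B}e .$$

Let $m$ be a smooth function with $m(r)\ge\max(r,\frac14)$, constant near $0$ and equal to $r$ for $r\ge\frac12$. We set

$$\hat v=v/m(|v|),\qquad j=\operatorname{Im}(\bar{\hat v}D\hat v).$$

Then $|\hat v|\le1$ and $|j|\le|D\hat v|\le C\sqrt e$.

### 3.3. Calibration

The next inequality bounds the energy below by the planar current $j$ with the sharp constant, and it keeps a fixed fraction of the energy of the bad set.

**Proposition 3.1 (Calibration).** *There is $\xi_0>0$ such that, for every regular $\psi$ and every Lipschitz field $\xi:\mathbb T\to\mathbb R^2$ with $|\xi|\le\xi_0$,*

$$\int_{\mathbb T}e\ \ge\ 2\int_{\mathbb T}\xi\cdot j-\|\xi\|_2^2-C\|\xi\|_3^3-C\|\nabla\xi\|_2^2+\tfrac14\mathcal L .\tag{3.10}$$

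*Proof.* Put

$$\beta=\operatorname{Im}\big(\bar{\hat v}(\tilde v-v)\big),\qquad J=(j_1+\partial_1\beta,\ j_2).$$

We first construct a vector $q(x)\in\mathbb R^2$ and a number $e_\perp(x)\ge0$ such that

$$e=|q|^2+e_\perp,\qquad|J-q|\le Ce,\qquad\beta^2\le Ce_\perp .\tag{3.11}$$

On $\mathcal B$ we take $q=0$ and $e_\perp=e$. Lemma 3.2 gives $\beta^2\le Ce$ and $|J|\le C(\sqrt e+e)\le Ce$ there.

Outside $\mathcal B$ we have $\hat v=v/|v|$. In the real Hilbert space $L^2(\mathbb R_+;\mathbb C^3\times\mathbb R)$, the density $e$ is the squared norm of

$$\mathbf Z=\Big(\sqrt{w_1}\,\mathsf Du,\ \sqrt{w_2}\,D_2u,\ \sigma^{-1}\sqrt p\,\partial_tu,\ \sqrt{w_4/2}\,(|u|^2-1)\Big).$$

By (3.2), the two vectors

$$\mathbf m_1=\Big(i\hat v\sqrt{w_1}(1+G\eta'),\ 0,\ \hat v\sqrt p\,\eta',\ \sigma\sqrt{2w_4}\,\eta\Big),\qquad\mathbf m_2=\big(0,\ i\hat v\sqrt{w_2},\ 0,\ 0\big)$$

are orthonormal. Let $q_k$ be the component of $\mathbf Z$ along $\mathbf m_k$, and let $e_\perp=e-|q|^2$.

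The part of the third entry of $\mathbf Z$ that points along $i\hat v$ is orthogonal to both $\mathbf m_1$ and $\mathbf m_2$. Hence

$$e_\perp\ge\sigma^{-2}\int p\,\big(\operatorname{Im}(\bar{\hat v}\,\partial_tu)\big)^2 .$$

Applying (3.3) to $z=\operatorname{Im}(\bar{\hat v}u)$ gives $\beta^2\le Ce_\perp$.

Next, $q_2=\operatorname{Im}(\bar{\hat v}D_2v)=|v|j_2$, so $|q_2-j_2|\le Ce$ by (3.7). For the first component, (3.8) and $\int w_4\eta=0$ give

$$\operatorname{Im}(\bar{\hat v}D_1\tilde v)-q_1=\sigma\int w_4\eta\,\big(2\operatorname{Re}(\bar{\hat v}u)-|u|^2+1\big)=-\sigma\int w_4\eta\,|u-\hat v|^2 .$$

This is $O(e)$ by (3.1), (3.6) and (3.7). On the other hand,

$$\operatorname{Im}(\bar{\hat v}D_1\tilde v)=|v|j_1+\partial_1\beta-\operatorname{Im}\big(\overline{D_1\hat v}\,(\tilde v-v)\big)=J_1+O(e).$$

This proves (3.11).

Now $e\le2|q-\xi|^2+2|\xi|^2+e_\perp$. If $\xi_0$ is small, (3.11) therefore yields

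$$e-2\xi\cdot J+|\xi|^2\ \ge\ |q-\xi|^2+e_\perp-C|\xi|e\ \ge\ \tfrac12e_\perp-C|\xi|^3 .$$

We integrate over $\mathbb T$ and use

$$2\Big|\int\xi_1\partial_1\beta\Big|=2\Big|\int\beta\,\partial_1\xi_1\Big|\le\tfrac14\int e_\perp+C\|\nabla\xi\|_2^2 .$$

Since $\int e_\perp\ge\mathcal L$, this gives (3.10). ∎

## 4. Proof of the Energy Lower Bound

The vorticity of a regular state is

$$\mu=\operatorname{curl}j+\varepsilon=2\operatorname{Im}\big(\overline{D_1\hat v}\,D_2\hat v\big)+\varepsilon(1-|\hat v|^2).$$

Extending $\mu$ periodically, we define

$$k_r(x)=\frac1{2\pi}\int_{B(x,r)}\mu,\qquad\Delta_r=\int_{\mathbb T}\operatorname{dist}\big(k_r,[0,1]\big).$$

The quantity $\Delta_r$ measures how often a disc of radius $r$ contains a negative or a multiple charge.

**Proposition 4.1 (Energy lower bound).** *There is a constant $M\ge1$ such that, if $R:=\frac14\varepsilon^{-1/2}>M$, every regular $\psi\in\mathscr D_n$ satisfies*

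$$\int_{\mathbb T}e\ \ge\ \pi N|\log\varepsilon|-CN+\int_M^R\Delta_r\,\frac{dr}{r^3}+\tfrac18\mathcal L .\tag{4.1}$$

The proof has three steps:

- we show that $k_r$ is an integer for most centers;
- we build $\xi$ by superposing discs of all radii between $M$ and $R$;
- we insert $\xi$ in (3.10).

The superposition is a planar version of the Fefferman–de la Llave decomposition of the Coulomb kernel [FdlL, HS]. Combining such a decomposition with the integrality of the number of charges in a ball is a known device for Coulomb systems, see [HS]. Here it replaces the vortex ball construction of [Je, Sa].

### 4.1. Circulation on circles

**Lemma 4.1.** *For $\varepsilon\le1$, $r\ge1$ and $z\in\mathbb R^2$,*

$$\int_{\mathbb T}k_r=\pi r^2N,\qquad|\{k_r\notin\mathbb Z\}|\le Cr\mathcal L,\qquad\|k_r(\cdot+z)-k_r\|_1\le C|z|\,r\mathcal L .$$

*Proof.* The first claim follows from $\int_{\mathbb T}\mu=\varepsilon|\mathbb T|=2\pi N$.

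The function $\mu$ vanishes where $|v|>\frac12$, so $|\mu|\le Ce\mathbf 1_{\mathcal B}$ and $\|\mu\|_1\le C\mathcal L$. The symmetric difference of $B(0,r)$ and $B(z,r)$ has area at most $C|z|r$. This gives the third claim.

If $|v|>\frac12$ on $\partial B(x,r)$, Stokes' theorem shows that $k_r(x)$ is the winding number of $v$ on that circle. Otherwise, either $|v|\le\frac34$ on the whole circle, or $|v|$ rises from $\frac12$ to $\frac34$ along an arc. Points with $|v|\le\frac34$ belong to $\mathcal B$, and there $|\nabla|v||\le C\sqrt e\le Ce$. In both cases

$$\int_{\partial B(x,r)}e\mathbf 1_{\mathcal B}\ge c .$$

The integral of the left side over $x\in\mathbb T$ is $2\pi r\mathcal L$. The second claim follows by Chebyshev's inequality. ∎

### 4.2. Choice of the calibrating field

Let $A_r=\{k_r\ge\frac12\}$, and let $\chi_r$ be the convolution of $\mathbf 1_{A_r}$ with a standard even mollifier at scale $\sqrt r$. We set

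$$h=\frac1\pi\int_M^R\mathbf 1_{B(0,r)}*\chi_r\,\frac{dr}{r^3},\qquad\xi=(\partial_2h,-\partial_1h).$$

**Lemma 4.2.** *We have $\|\xi\|_\infty\le2/M$, and*

$$\|\xi\|_2^2\le2\int_M^R|A_r|\,\frac{dr}{r^3},\qquad\|\xi\|_3^3+\|\nabla\xi\|_2^2\le C\int_M^R|A_r|\,\frac{dr}{r^{10/3}} .$$

*Proof.* The Fourier transform of $\mathbf 1_{B(0,r)}$ at frequency $\zeta\ne0$ is $2\pi r\,\mathrm J_1(r|\zeta|)/|\zeta|$, where $\mathrm J_1$ is the Bessel function. Since $\int_0^\infty\mathrm J_1(z)^2\,dz/z=\frac12$,

$$\int_0^\infty\big|\widehat{\mathbf 1}_{B(0,r)}(\zeta)\big|^2\,\frac{dr}{r^3}=\frac{2\pi^2}{|\zeta|^2}.$$

The Cauchy–Schwarz inequality in $r$ and Parseval's identity give

$$\|\nabla h\|_2^2\le2\int_M^R\|\chi_r\|_2^2\,\frac{dr}{r^3},$$

and $\|\chi_r\|_2^2\le|A_r|$.

The gradient of $\mathbf 1_{B(0,r)}$ is a measure of mass $2\pi r$. Young's inequality therefore gives $\|\xi\|_\infty\le2/M$, together with

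$$\|\xi\|_3\le2\int_M^R|A_r|^{1/3}\,\frac{dr}{r^2},\qquad\|\nabla\xi\|_2\le C\int_M^R|A_r|^{1/2}\,\frac{dr}{r^{5/2}} .$$

Hölder's inequality in $r$ concludes the proof, because $r^{-4/3}$ and $r^{-5/3}$ are integrable on $[1,\infty)$. ∎

### 4.3. Completion of the lower bound

*Proof of Proposition 4.1.* Put $m_r=\pi r^2N+\Delta_r$. Every real number $k$ satisfies

$$(2k-1)\mathbf 1_{\{k\ge1/2\}}\ \ge\ k+\operatorname{dist}(k,[0,1])-\tfrac12\mathbf 1_{\{k\notin\mathbb Z\}},$$

as one checks on the intervals $k\le0$, $0<k<1$ and $k\ge1$. Hence, by Lemma 4.1,

$$\int_{A_r}(2k_r-1)\ge m_r-Cr\mathcal L,\qquad|A_r|\le2\int_{\mathbb T}(k_r)_+\le2m_r .$$

The same lemma gives

$$\int_{\mathbb T}\chi_rk_r\ge\int_{A_r}k_r-Cr^{3/2}\mathcal L .$$

Since $\int\xi\cdot j=\int h\,(\mu-\varepsilon)$, we have

$$2\int_{\mathbb T}\xi\cdot j=2\int_M^R\frac{dr}{r^3}\int_{\mathbb T}\chi_r\,(2k_r-\varepsilon r^2).$$

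Combining these facts with Lemma 4.2, we get

$$2\int_{\mathbb T}\xi\cdot j-\|\xi\|_2^2\ \ge\ 2\int_M^R\Big\{(1-2\varepsilon r^2)\,m_r-Cr^{3/2}\mathcal L\Big\}\frac{dr}{r^3}.$$

For $M\ge2/\xi_0$, Proposition 3.1 applies and yields

$$\int_{\mathbb T}e\ \ge\ 2\int_M^R\big(1-2\varepsilon r^2-Cr^{-1/3}\big)\,m_r\,\frac{dr}{r^3}+\Big(\frac14-\frac C{\sqrt M}\Big)\mathcal L ,$$

with $C$ independent of $M$. On $[M,R]$ we have $2\varepsilon r^2\le\frac18$. We fix $M$ so large that the first parenthesis is at least $\frac12$ and the second is at least $\frac18$.

The part $\pi r^2N$ of $m_r$ contributes at least $2\pi N\log(R/M)-CN$, which is $\pi N|\log\varepsilon|-O(N)$. The part $\Delta_r$ contributes at least $\int_M^R\Delta_r\,r^{-3}dr$. ∎

## 5. Other Proofs

### 5.1. Upper bound and energy asymptotics

**Proposition 5.1 (Energy upper bound).** *For small $\varepsilon$ and every $n$, there is $\psi\in\mathscr D_n$ for which (3.5) holds and*

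$$\int_{\mathbb T}e\le\pi N|\log\varepsilon|+CN .$$

*Proof.* Since $\mathscr D_1\subset\mathscr D_n$, we may take $n=1$. Then $\mathbb T$ is a rectangle centered at $0$, with sides comparable to $\varepsilon^{-1/2}$.

Let $h$ be a periodic solution of $-\Delta h=2\pi\boldsymbol\delta_0-\varepsilon$, with $\boldsymbol\delta_0$ the Dirac mass, and put $b=(\partial_2h,-\partial_1h)$. By scaling,

$$b=\frac{x^\perp}{|x|^2}+O(\sqrt\varepsilon),\qquad|\nabla b|\le\frac C{|x|^2},\qquad\int_{\mathbb T\setminus B(0,2)}|b|^2=\pi|\log\varepsilon|+O(1).$$

The curl of $b+(-\varepsilon x_2,0)$ is $2\pi$ times a sum of Dirac masses. So, away from them, there is a single-valued function $e^{i\phi}$ with $De^{i\phi}=ib\,e^{i\phi}$. It satisfies the required periodicity conditions.

Take a smooth periodic cut-off $\chi$ that vanishes on $B(0,1)$ and equals one on $\mathbb T\setminus B(0,2)$, and set

$$u=\chi\,e^{i\phi}\big(1+\sigma b_1\eta(t)\big).$$

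On $B(0,2)$ we have $e\le C$. Outside this disc, up to errors $O\big(|x|^{-2}(1+t)^2\big)$,

$$\mathsf Du=ie^{i\phi}b_1(1+G\eta'),\qquad D_2u=ie^{i\phi}b_2,\qquad\sigma^{-1}\partial_tu=e^{i\phi}b_1\eta',\qquad|u|^2-1=2\sigma b_1\eta .$$

By (3.2), $e=|b|^2+O(|x|^{-3})$ there. Integrating proves the claim. ∎

*Proof of Theorem 2.1.* For small $\varepsilon$, Propositions 4.1 and 5.1 and the relation $N/|\mathbb T|=\varepsilon/2\pi$ give

$$\mathfrak e(\lambda,\omega)=E^{\rm 1D}+\Lambda\Big(\frac\varepsilon2\log\frac1\varepsilon+O(\varepsilon)\Big).$$

For $\varepsilon\in[c,1]$ this is trivial, because $E^{\rm 1D}\le\mathfrak e\le0$. Since $\Lambda\varepsilon=\rho\omega$, Lemma B.1(b) turns it into (2.2). ∎

### 5.2. Effective planar superconductor

*Proof of Theorem 2.2.* For a planar periodic function $U$, write

$$\mathcal F[U]=\Big\langle|DU|^2+\tfrac12(1-|U|^2)^2\Big\rangle .$$

By Lemma B.1(c), the infimum of $\mathcal F$ over all $n$ and $U$ is $g(\varepsilon)+\frac12$. We show that the infimum of $\langle e\rangle$ differs from it by $O(\sqrt\sigma)$. This proves (2.3), by (3.5) and Lemma B.1(a), (b).

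*Upper bound.* Let $U$ minimize $\mathcal F$ on $\mathbb T$. Then $|U|\le1$, and its covariant derivatives are bounded uniformly in $n$ (Appendix B). Take

$$u=U-i\sigma\eta(t)D_1U .$$

Then $\mathsf Du=(1+G\eta')D_1U+O(\sigma(1+t))$ and $\sigma^{-1}\partial_tu=-i\eta'D_1U$. By (3.2), $\langle e\rangle\le\mathcal F[U]+C\sigma$.

*Lower bound.* Since $u=0$ gives $e=\frac12$, it suffices to consider regular states with $\langle e\rangle\le1$. Write $\|\cdot\|=\langle|\cdot|^2\rangle^{1/2}$. Lemma 3.2 gives

$$\|v\|+\|Dv\|+\|D\tilde v\|\le C,\qquad\|v-\tilde v\|\le C\sigma .$$

The last term of (3.8) is $O(\sigma^2\sqrt e)$, because $\int w_4\eta=0$. Applying the Cauchy–Schwarz inequality and (3.2) to the other two terms, we obtain

$$|D_1\tilde v|^2+|D_2v|^2\le\int\Big\{w_1|\mathsf Du|^2+\sigma^{-2}p|\partial_tu|^2+w_2|D_2u|^2\Big\}+C\sigma^2e .\tag{5.1}$$

To merge $v$ and $\tilde v$ into one function, we use the isometries

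$$T_zv(x)=e^{i\varepsilon zx_2}v(x_1+z,x_2).$$

They preserve the periodicity conditions, and satisfy

$$\partial_zT_z=D_1T_z=T_zD_1,\qquad D_2T_z=T_zD_2+i\varepsilon zT_z .$$

Set $U=r^{-1}\int_0^rT_zv\,dz$ with $r=\sqrt\sigma$. Then

$$\|D_1U\|\le\|D_1\tilde v\|+\frac2r\|v-\tilde v\|,\qquad\|D_2U\|\le\|D_2v\|+\varepsilon r\|v\|,\qquad\|U-v\|\le r\|D_1v\| .$$

The function $W(z)=(1-|z|^2)_+^2$ is Lipschitz. By (3.6),

$$\langle W(U)\rangle\le\Big\langle\int w_4(1-|u|^2)^2\Big\rangle+C\sqrt\sigma .$$

Together with (5.1), these bounds give

$$\mathcal F\big[U/\max(1,|U|)\big]\le\big\langle|DU|^2+\tfrac12W(U)\big\rangle\le\langle e\rangle+C\sqrt\sigma .$$

*Uniformity.* Letting $\delta\to0$ at fixed $\varepsilon\le1$ in (2.2) and (2.3) shows that

$$g(\varepsilon)+\tfrac12=\tfrac\varepsilon2\log\tfrac1\varepsilon+O(\varepsilon).$$

It suffices to prove (2.4) along sequences with $\nu\to0$ on which $\varepsilon$ has a limit in $[0,\infty]$.

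- If the limit is $0$, then (2.4) follows from the last formula and (2.2).
- If the limit is finite and positive, then $\delta\to0$. We use (2.3) and the bound $g(\varepsilon)+\frac12\ge\frac12\min(\varepsilon,1)$, which follows from concavity.
- If the limit is infinite, then eventually $\lambda\le\Theta(\nu)$. So $E=0$ and $g(\varepsilon)=0$, and (2.4) is an identity. ∎

*Proof of Corollary 2.1.* We have $\sin\nu=|\mathbf B\cdot\mathbf n|$, and $E$ vanishes unless $\nu\le C\delta$. By the coarea formula and (2.3), the integral equals

$$\big(2+o(1)\big)\,\Lambda\,\omega_\star\int_0^1g\,d\varepsilon\int_\Gamma\frac{dl}{|\nabla(\mathbf B\cdot\mathbf n)|}.$$

Lemma A.3 gives the asymptotics of $\Lambda\omega_\star$. ∎

### 5.3. Order parameter

*Proof of Theorem 2.3.* Lemma 3.1 and Propositions 4.1 and 5.1 give, for a minimizer,

$$\mathcal L+\int_M^R\Delta_r\,\frac{dr}{r^3}\le CN,\qquad\int_{\mathbb T}e\le CN|\log\varepsilon| .\tag{5.2}$$

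*Item 1.* By Appendix B, the function $\big||v|-1\big|+|u(\cdot,0)-v|$ is Lipschitz, uniformly in $\varepsilon$ and $n$. By (3.9), each point where it is at least $\frac14$ is the center of a disc of radius $c$ contained in $\mathcal B$. Since $|\mathcal B|\le\mathcal L/e_0\le CN$, these points are covered by at most $CN$ unit discs. Let $Z$ be their union.

Outside $Z$ we have $|u(\cdot,0)|\ge\frac34$ and $|u(\cdot,0)-v|<|v|$. This proves item 1, and shows that $d_r=k_r$ on $\mathbb T_r$.

*Item 3.* The centers of the circles of radius $r$ that meet a given unit disc form a set of area at most $4\pi r$. So $|\mathbb T\setminus\mathbb T_r|\le CNr$.

The circulation of $j$ on $\partial B(x,r)$ is $2\pi k_r-\pi\varepsilon r^2$. Its $L^2$ norm in $x$ is at most $2\pi r\|j\|_2$. Since $|j|^2\le Ce$, the claim follows from (5.2).

*Item 2.* We may assume $\tau<\frac1{10}$. Let $X$ be the set of centers of the discs forming $Z$. Let $\mathfrak n(\ell)\le CN$ be the largest cardinality of an $\ell$-separated subset of $X$, and put $\ell_i=M\tau^{-3i}$.

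By (5.2) and the pigeonhole principle, for small $\varepsilon$ there is an index $i\le C/\tau$ such that

$$\mathfrak n(\ell_i)-\mathfrak n(\ell_{i+1})+\int_{\ell_i}^{\ell_{i+1}}\Delta_r\,\frac{dr}{r^3}\le\tau N .$$

So we can choose $r\in[\ell_i/\tau,\ell_i/\tau^2]$ with $\Delta_r\le\tau Nr^2$. Let $\mathcal U=\{x\in\mathbb T_r:d_r(x)=1\}$. Integrating the inequality

$$k_r\le\mathbf 1_{\mathcal U}+\mathbf 1_{\mathbb T\setminus\mathbb T_r}+2\operatorname{dist}(k_r,[0,1])$$

gives $|\mathcal U|\ge(1-C\tau)\pi r^2N$.

Take an $\ell_{i+1}$-separated set $Y'\subset X$ of largest cardinality, and extend it to a maximal $\ell_i$-separated set $Y\subset X$. Then $Y\setminus Y'$ has at most $\tau N$ points.

For $x\in\mathcal U$, the disc $B(x,r)$ contains a zero of $\psi_0$. So $x$ lies within distance $r+\ell_i+1\le(1+2\tau)r$ of $Y$. Comparing areas, at least $(1-C\tau)N$ points of $Y'$ lie within distance $2r$ of some $x\in\mathcal U$. Choose one such $x$ for each of them. The discs $B(x,r)$ are disjoint, because $\ell_{i+1}>6r$, and $r$ is bounded in terms of $\tau$. Replacing $\tau$ by $\tau/C$ finishes the proof. ∎

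## Appendix A. One-dimensional Effective Energies

We use the following known facts [FH, CR]. Let $\mathfrak m(\alpha)$ be the lowest Neumann eigenvalue of $-\partial_t^2+(t+\alpha)^2$ on the half-line. It attains its minimum $\Theta_0$ at a unique point $\alpha_0$, and it tends to $1$ at $-\infty$ and to $\infty$ at $+\infty$. For $\Theta_0<\lambda<1$ a minimizing pair $(f,\alpha)$ exists. It satisfies $0<f\le1$ and $\mathfrak m(\alpha)<\lambda$, so $|\alpha|\le C$. With $V=t+\alpha$,

$$-f''+V^2f=\lambda(1-f^2)f,\qquad f'(0)=0,\qquad\int_0^\infty Vf^2=0 .\tag{A.1}$$

### A.1. Cost function

The positivity of $K=f^2+F$ is due to [CR]. We need a quantitative form of it. We derive it from a first-order quantity similar to the one used for vortices in [GS].

**Lemma A.1.** *We have*

$$F\le0,\qquad f\le Cf(0)e^{-t^2/4},\qquad|f'|\le C(1+t)f,\qquad K\ge\frac{cf^2}{(1+t)^2}.$$

*Moreover, (3.3) holds.*

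*Proof.* The function $F$ vanishes at $0$ and at $\infty$, and $F'$ changes sign once, from negative to positive. So $F\le0$.

Let $\Phi=f'+Vf\in L^2$. By (A.1), $\Phi'-V\Phi=(1-\lambda+\lambda f^2)f$. Therefore

$$\Phi(t)=-\int_t^\infty\big(1-\lambda+\lambda f^2(\tau)\big)f(\tau)\,e^{(V(t)^2-V(\tau)^2)/2}\,d\tau<0 .\tag{A.2}$$

Thus $fe^{V^2/2}$ is decreasing, which gives the Gaussian bound. Since $\int_t^\infty e^{V(t)^2-V(\tau)^2}d\tau\le C/(1+t)$, it also gives

$$|\Phi|\le\frac{Cf}{1+t},\qquad T(t):=\int_t^\infty f^2\le\frac{Cf^2}{1+t}.$$

In particular $|f'|\le C(1+t)f$, so $f(\tau)\asymp f(t)$ for $0\le\tau-t\le1/(1+t)$. Restricting the integral in (A.2) to this interval gives $|\Phi|\ge cf/(1+t)$.

Now $K'=2f\Phi$ and $K(\infty)=0$. Integrating over the same interval gives the lower bound on $K$. It follows that $-1<G\le0$ and

$$1-G^2\ge1+G\ge c(1+t)^{-2}.$$

Finally, $T\le Cf^2\sqrt{1-G^2}$. An integration by parts gives, for every $t_1>0$,

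$$\int_0^{t_1}f^2|z-z(0)|^2\le2\int_0^{t_1}T\,|z-z(0)|\,|z'| .$$

The Cauchy–Schwarz inequality yields $\int f^2|z-z(0)|^2\le C\int f^2(1-G^2)|z'|^2$. This implies (3.3), because $\rho_s\le\rho_y$. ∎

### A.2. Stiffness

**Lemma A.2.** *We have $\rho_s\asymp\rho_y\asymp\delta$ and $\Lambda\asymp\delta^2$, and (3.1) and (3.2) hold.*

*Proof.* The integrand in (1.3) equals both

$$f^2(1-G^2)+f^2(\eta'+G)^2+2\lambda f^4\eta^2\qquad\text{and}\qquad f^2(1+G\eta')^2+f^2(1-G^2)\eta'^2+2\lambda f^4\eta^2 .$$

The first form gives $\int f^2(1-G^2)\le\rho_s\le\rho_y$. By Lemma A.1, $\rho_s\asymp\rho_y\asymp f(0)^2$ and $\Lambda\asymp f(0)^4$.

Multiplying (A.1) by $f$, and testing the one-dimensional energy with multiples of $\varphi_0$, we find

$$\frac{\delta^2}{\lambda\|\varphi_0\|_4^4}\le\Lambda\le\delta\rho_y .\tag{A.3}$$

Hence $f(0)^2\asymp\delta$, and the bounds on $\sigma$ and on the weights follow.

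The minimizer $\eta$ exists by the Lax–Milgram theorem, in the space with squared norm $\int f^2\eta'^2+f^4\eta^2$. It satisfies

$$\int\big\{f^2(\eta'+G)\chi'+2\lambda f^4\eta\chi\big\}=0$$

for every $\chi$ in that space. Taking $\chi=1$ gives $\int f^4\eta=0$. Taking $\chi=\eta$ gives $\rho_s=\int f^2(1+G\eta')$. General test functions give

$$f^2(\eta'+G)=2\lambda\int_0^tf^4\eta=-2\lambda\int_t^\infty f^4\eta .$$

Since $\tilde wG+p\eta'=w_1(\eta'+G)$, these identities and the second form of the integrand prove (3.2).

We have $2\lambda\int f^4\eta^2\le\rho_s\le C$ and $\int_t^\infty f^4\le Cf^4(t)$. So the last display gives $|\eta'|\le C$. Together with $\int w_4\eta=0$, this gives $|\eta|\le C(1+t)$. ∎

**Lemma A.3.** *As $\delta\to0$,*

$$\frac\Lambda{\delta^2}\to\frac1{\Theta_0\|\varphi_0\|_4^4},\qquad\frac{\omega_\star}\delta\to\frac1{\sqrt{\mathfrak d}} .$$

*Proof.* The Rayleigh quotient of $\hat f=f/\sqrt{\rho_y}$ for $-\partial_t^2+V^2$ is at most $\lambda$. By compactness and the uniqueness of the de Gennes minimizer, $\alpha\to\alpha_0$ and $\hat f\to\varphi_0$ locally uniformly. The convergence is dominated, by Lemma A.1.

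Since $\Lambda=\lambda\rho_y^2\|\hat f\|_4^4$, the bounds (A.3) give the first limit and $\Lambda/(\delta\rho_y)\to1$.

Testing (1.3) with $\eta=-\int_0^tG$ shows that $\rho_s/\rho_y=\int w_2(1-G^2)+O(\delta)$. This converges to $\int\varphi_0^2(1-G_0^2)$, where $G_0$ is defined as $G$, with $(\varphi_0,\alpha_0)$ in place of $(f,\alpha)$. Second-order perturbation theory gives

$$\mathfrak d=\tfrac12\mathfrak m''(\alpha_0)=\min_\eta\int\varphi_0^2\big(1+2G_0\eta'+\eta'^2\big)=\int\varphi_0^2(1-G_0^2).$$

Hence $\rho_s/\rho_y\to\mathfrak d$, and the second limit follows. ∎

## Appendix B. Technical Estimates

### B.1. Thermodynamic limits

**Lemma B.1.**

*(a) For $\omega>0$, $\ \mathfrak e(\lambda,\omega)=\inf_n\inf_{\psi\in\mathscr D_n}L_n^{-2}\mathcal G[\psi]$.*

*(b) If $\varepsilon\le\varepsilon_1$ and $\nu$ is small in terms of $\lambda_1$ and $\varepsilon_1$, then $|E(\lambda,\nu)-\mathfrak e(\lambda,\omega)|\le C\delta\nu^2$.*

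*(c) The infimum of $\mathcal F$ over all $n$ and all periodic $U$ is $g(\varepsilon)+\frac12$.*

*Proof.* (a) The right side is finite by Lemma 3.1. A test function in (1.2) extends to an element of $\mathscr D_n$ with $L\le L_n<L+L_1$, which gives one inequality. Conversely, cutting off a fixed periodic state within unit distance of the sides of $(0,L)^2$ changes its energy by $O(L)$. This gives the other inequality.

(b) Rescaling lengths gives

$$E(\lambda,\nu)=\sqrt{\cos\nu}\ \mathfrak e(\lambda/\cos\nu,\tan\nu).$$

The function $\mathfrak e(\cdot,\omega)$ is concave, being an infimum of affine functions. It lies between $E^{\rm 1D}$ and $0$, so it is $O(\delta^2)$ on $[\lambda-c\delta,\lambda+c\delta]$. Its Lipschitz constant on the middle half of this interval is therefore $O(\delta)$. Since $\nu\le C\delta$, the point $\lambda/\cos\nu=\lambda+O(\nu^2)$ lies in that middle half when $\nu$ is small.

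(c) One inequality follows by the cut-off argument in (a). For the other, fill a large torus with magnetic translates of a fixed function supported in a square. ∎

### B.2. Minimizers

Translations reduce the minimization over $\mathscr D_n$ to the case $c_1=c_2=1$. On functions vanishing near $t=0$, the magnetic form is bounded below by $\|\psi\|_2^2$. Since $\lambda<1$, a partition of unity in $t$ shows that the quadratic part of $\mathcal G$ is coercive up to a term supported in a bounded layer. The direct method then gives a minimizer.

Truncation shows that $|\psi|\le1$. On each unit ball or half-ball, a gauge transformation makes $\mathbf A$ bounded together with its derivatives. Elliptic estimates for

$$-(\nabla-i\mathbf A)^2\psi=\lambda(1-|\psi|^2)\psi$$

with the Neumann condition then bound all covariant derivatives of $\psi$, uniformly in $n$ and $\omega\le1$. The same argument applies to minimizers of $\mathcal F$ when $\varepsilon\le\varepsilon_1$.

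Finally, $v=\rho_y^{-1}e^{i\alpha s}\int f\psi\,dt$. So, for fixed $\lambda$, both $Dv$ and $Du(\cdot,0)$ are uniformly bounded. This is the Lipschitz bound used in §5.3.

## References

[CG] M. Correggi, E. L. Giacomelli, *Effects of corners in surface superconductivity*, arXiv:1908.10112.

[CR] M. Correggi, N. Rougerie, *On the Ginzburg–Landau functional in the surface superconductivity regime*, Comm. Math. Phys. 332 (2014).

[FdlL] C. Fefferman, R. de la Llave, *Relativistic stability of matter I*, Rev. Mat. Iberoamericana 2 (1986).

[FH] S. Fournais, B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, 2010.

[FK] S. Fournais, A. Kachmar, *The ground state energy of the three dimensional Ginzburg–Landau functional. Part I: Bulk regime*, Comm. Partial Differential Equations 38 (2013).

[FKP] S. Fournais, A. Kachmar, M. Persson, *The ground state energy of the three dimensional Ginzburg–Landau functional. Part II: Surface regime*, J. Math. Pures Appl. 99 (2013).

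[FMP] S. Fournais, J.-P. Miqueu, X.-B. Pan, *Concentration behavior and lattice structure of 3D surface superconductivity in the half space*, Math. Phys. Anal. Geom. 22 (2019).

[GS] S. Gustafson, I. M. Sigal, *The stability of magnetic vortices*, Comm. Math. Phys. 212 (2000).

[HM] B. Helffer, A. Morame, *Magnetic bottles for the Neumann problem: the case of dimension 3*, Proc. Indian Acad. Sci. Math. Sci. 112 (2002).

[HS] C. Hainzl, R. Seiringer, *General decomposition of radial functions on $\mathbb R^n$ and applications to $N$-body quantum systems*, Lett. Math. Phys. 61 (2002).

[Je] R. L. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).

[Ku] I. O. Kulik, Sov. Phys. JETP 28 (1969), 461.

[LM] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).

[LP] K. Lu, X.-B. Pan, *Surface nucleation of superconductivity in 3-dimensions*, J. Differential Equations 168 (2000).

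[Pa] X.-B. Pan, *Surface superconductivity in 3 dimensions*, Trans. Amer. Math. Soc. 356 (2004).

[Sa] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).

[SJdG] D. Saint-James, P. G. de Gennes, *Onset of superconductivity in decreasing fields*, Phys. Lett. 7 (1963).

[SS1] E. Sandier, S. Serfaty, *The decrease of bulk-superconductivity close to the second critical field in the Ginzburg–Landau model*, SIAM J. Math. Anal. 34 (2003).

[SS2] E. Sandier, S. Serfaty, *From the Ginzburg–Landau model to vortex lattice problems*, Comm. Math. Phys. 313 (2012).
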